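\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\D}{{\cal D}}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\eq}[1]{(\ref{#1})}

\begin{document}

\title{Interior of Distorted Black Holes without Axial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the interior of static distorted vacuum black holes which have no rotational symmetry. The horizon may be any analytic metric close to an axisymmetric one, however strongly distorted the latter is. We prove that the solution extends to a spacelike Kasner-like curvature singularity, whose data depend analytically on the horizon metric. In the axisymmetric case the Kasner exponents have their Schwarzschild values and the singularity is dual to the horizon. Both properties survive weak non-axisymmetric distortions to second order. However, near every axisymmetric black hole the exponents generically split and vary along the singularity. As an example, we give the leading splitting for an arbitrary octupole.
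\end{abstract}

\maketitle

\section{Introduction}

An isolated static vacuum black hole must be spherical \cite{Israel}. A black hole surrounded by static matter need not be. Its horizon can carry any analytic metric, and this metric determines the vacuum solution nearby \cite{FrSa,Moncrief,Chr,KrPe}. When the distortion is axisymmetric, the solution belongs to the Weyl class and is known explicitly \cite{GeHa}.

Frolov and Shoom \cite{FrSh} followed the Weyl solutions through the interior. They found that the singularity always has the Schwarzschild Kasner exponents $(-1/3,2/3,2/3)$, and that a simple duality gives its shape in terms of the shape of the horizon. Similar dualities hold for charged, five-dimensional and rotating black holes \cite{ext}. All these results depend on rotational symmetry.

Two lines of work go beyond this symmetry. The first concerns spacetimes with one spacelike hypersurface-orthogonal Killing vector. Kasner-like solutions of this type have been constructed from data on the singularity \cite{IsMo}, and stability of the singularity has been proved near homogeneous solutions \cite{AlFo,FRS,Urban}. In particular, Urban \cite{Urban} proved curvature blow-up for translation-invariant polarized Cauchy data near the Schwarzschild interior. These works do not determine which singularities evolve from a regular horizon.

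The second line is the perturbation theory of static tides. At second order the perturbations are polynomial in the radius \cite{Iteanu}. A reflection which exchanges horizon and singularity constrains the higher orders \cite{PMP}. Bucciotti \cite{Buc} recently discovered that a non-axisymmetric octupole breaks this symmetry at third order, through a logarithm at $r=0$, and so has a nonzero Love number (see also \cite{cubic}). These are results about the first terms of a formal series, which is not uniform near the singularity.

In this paper we solve the nonlinear problem from the horizon to the singularity in a neighborhood of the whole family studied in \cite{FrSh}. We prove that the singularity is Kasner-like and that its data are analytic functions of the horizon metric, so that their perturbation series converge (Theorem 1). We extend the duality to weak non-axisymmetric distortions at second order (Theorem 2). We then show that Schwarzschild exponents are exceptional near every axisymmetric black hole (Theorem 3). The last step needs one third-order coefficient. We derive it here, but it is equivalent to the one found in \cite{Buc}, and we do not claim its value as new.

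Section II contains the field equations. The interior solution is constructed in Section III, and its singularity is described in Section IV. Sections V and VI deal with weak and generic distortions, and Section VII discusses the results. An existence lemma and the third-order calculation are placed in Appendices. We set $G=c=1$ and use the signature $(-+++)$.

\section{Metric of a general static distorted black hole}

\subsection{Field equations}

The interior is covered by a time $\psi\in(0,\pi)$. We also use
\be
s=\ln\tan\frac{\psi}{2},\qquad y=-\cos\psi,\qquad q=\sin^2\psi=1-y^2 .
\ee
A prime denotes $\pa_s=q\,\pa_y$. We write the metric, up to a constant factor, as
\be\label{met}
dS^2=4e^{2\Phi}dT^2+\tfrac14e^{-2\Phi}\left(-e^{2\nu}ds^2+e^{\nu}g_{ab}dx^adx^b\right),
\qquad \Phi=s+U,\quad \nu=\ln q+f .
\ee
Here $x^a$ are coordinates on $S^2$, and the unknowns $X=(U,f,g)$ do not depend on $T$. We require the area form of $g$ to be independent of $s$, which makes $s$ a harmonic time.

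The metric \eq{met} is vacuum when the 3-metric in brackets obeys $R_{\mu\nu}=2\Phi_{,\mu}\Phi_{,\nu}$ and $\Box\Phi=0$. Let $\nabla$, $\Delta$ and $K$ be the connection, Laplacian and Gaussian curvature of $g$. Let $\D$ be its trace-free Hessian, with one index raised. The wave equation and the spatial Ricci equations are
\begin{align}
\Phi''&=\dv(e^\nu\nabla\Phi),\label{e1}\\
\nu''&=e^\nu\left(2\Delta\nu+|\nabla\nu|^2-2K+2|\nabla\Phi|^2\right),\label{e2}\\
g'&=2g\sigma,\qquad \sigma'=e^\nu\left[\D\nu+2(\nabla\Phi\otimes d\Phi)^{\rm TF}\right].\label{e3}
\end{align}
The shear $\sigma$ is trace-free. The constraints are
\begin{align}
{\cal C}&\equiv e^\nu(2K-\Delta\nu-2|\nabla\Phi|^2)+\tfrac12\nu'^2-|\sigma|^2-2\Phi'^2=0,\label{C}\\
{\cal M}&\equiv 2\dv\sigma-d\nu'+\nu'd\nu-4\Phi'd\Phi=0 .\label{M}
\end{align}
For a solution of \eq{e1}--\eq{e3} the Bianchi identity reads
\be\label{bi}
{\cal C}'=\dv(e^\nu{\cal M}),\qquad {\cal M}'=d\,{\cal C}.
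\ee
Combining \eq{e2} with \eq{C} gives
\be\label{ray}
\nu''=\Delta e^\nu+\tfrac12\nu'^2-|\sigma|^2-2\Phi'^2 .
\ee

\subsection{Boundary values at the horizon}

We look for $X$ analytic and even in $\psi$, with
\be\label{data}
U=u,\qquad f=2u,\qquad g=h\qquad\mbox{at }\psi=0 .
\ee
Then $dS^2\approx e^{2u}(\psi^2dT^2-d\psi^2)+h$, and the metric is analytic in the Kruskal coordinates $\psi e^{\pm T}$. Thus $\psi=0$ is a regular horizon with metric $h$ and unit surface gravity, and the solution continues into a static exterior.

Conversely, a static vacuum metric is analytic at a non-degenerate horizon \cite{Chr} and is determined near it by $h$ \cite{FrSa,KrPe}. Hence analyticity of $h$ is no restriction for a distorted black hole, and the function $u$ only selects the slicing.

To compare data we fix $r>0$. Let ${\cal B}$ be the Banach space of real pairs $(h,u)$ which extend to bounded holomorphic fields on the tube $\{n\in\mathbb C^3:\ n\cdot n=1,\ |\im n|<r\}$. Every analytic pair belongs to ${\cal B}$ for some $r$.

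\subsection{Axisymmetric solutions}

An analytic axisymmetric metric of area $4\pi$ has the form
\be\label{wd}
h=e^{2u}d\theta^2+e^{-2u}\sin^2\theta\,d\phi^2,\qquad u=\sum_l a_lP_l(\cos\theta),
\ee
with $u=0$ at both poles. We call this pair $(h,u)$ a {\em Weyl datum}. The corresponding solution \cite{FrSh} is of the form \eq{met}, with
\be\label{weyl}
U=\sum_l a_lP_l(\cos\psi)P_l(\cos\theta),\qquad f=V,\qquad g=e^{V}d\theta^2+e^{-V}\sin^2\theta\,d\phi^2,
\ee
\be\label{V}
\sin(\psi\pm\theta)\,\pa_\pm V=\sin\theta\,\pa_\pm U\,(\sin\psi\,\pa_\pm U\pm2),\qquad \pa_\pm=\pa_\theta\pm\pa_\psi .
\ee

We need to know that this solution is analytic in $y$ on the {\em closed} slab $[-1,1]\times S^2$. For $U$ this follows from the exponential decay of $a_l$. Moreover, $U$ is invariant under reflection in each line $\psi\pm\theta\in\pi\mathbb Z$, so $\pa_\pm U/\sin(\psi\pm\theta)$ is analytic. Hence $V$ is analytic. It is even about $0$ and $\pi$ in both variables and vanishes on the axis, which proves the claim.

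At $\psi=\pi$ one has $U=u(\pi-\theta)$ and $V=-2U$. So $g$ at the singularity is obtained from $h$ by $u(\theta)\to-u(\pi-\theta)$. This is the duality of \cite{FrSh}.

\section{Interior solution}

{\bf Theorem 1.} {\em Every Weyl datum in ${\cal B}$ is the center of a ball in ${\cal B}$ with the following properties. For data in the ball, the solution of \eq{e1}--\eq{M}, \eq{data} exists and is analytic for $0\le\psi<\pi$. As $s\to\infty$,
\be\label{asy}
\begin{gathered}
(\Phi',\nu',\sigma)=(\alpha,-2\alpha w,\sigma_\infty)+O(e^{-s/4}),\qquad
g=\left[g_\infty+O(e^{-s/4})\right]e^{2s\sigma_\infty},\\
\Phi=\alpha s+\Phi_\infty+O(e^{-s/4}),\qquad \nu=-2\alpha ws+\nu_\infty+O(e^{-s/4}).
\end{gathered}
\ee
Here $\alpha$ is close to $1$ and $g_\infty$ is a metric on $S^2$. The tensor $\sigma_\infty$ is small and symmetric with respect to $g_\infty$. Its eigenvalues are $\pm\alpha\lambda$ with $\lambda\ge0$, and $w=\sqrt{1+\lambda^2}$. The fields $\alpha,w,\sigma_\infty,g_\infty,\Phi_\infty,\nu_\infty$ are analytic in the point of $S^2$ and in the data. The estimates are uniform in a complex neighborhood of both, so they may be differentiated.}

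We prove the theorem in three steps. Throughout, $X_0$ denotes the Weyl solution.

\subsection{Vicinity of the horizon}

In terms of $\psi$, equations \eq{e1}--\eq{e3} have the form
\be\label{fu}
X_{,\psi\psi}+\cot\psi\,X_{,\psi}=G(X,X_{,\psi},\pa_xX,\pa_x^2X),
\ee
where $G$ is holomorphic and affine in $\pa_x^2X$. Put $W=(X,\pa_xX,X_{,\psi})$ and $\psi=\eta z$, and use the integrating factor $\sin\psi$. This gives the integral equation of Appendix A. Its kernel has the bounded entries $1$ and $\sin(\eta z_1)/\sin(\eta z)$. In a small chart, rescaled to fixed size, the data are nearly constant.

For small $\eta$ we thus get a solution which is holomorphic near $\psi=0$ and in the data. Equation \eq{fu} determines its Taylor coefficients recursively. Therefore it is even in $\psi$, and the local solutions fit together. Local results of this kind go back to \cite{Moncrief}.

By \eq{data}, ${\cal C}$ and ${\cal M}$ vanish at $y=-1$. Equations \eq{bi} read ${\cal C}_{,y}=\dv(e^f{\cal M})$ and $q{\cal M}_{,y}=d\,{\cal C}$. If both quantities vanish to order $k\ge1$ at $y=-1$, then ${\cal C}$, and in turn ${\cal M}$, vanish to order $k+1$. Hence the constraints hold. They persist under analytic continuation.

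\subsection{Continuation through the inner region}

One cannot simply iterate the Cauchy--Kovalevskaya theorem, because each step uses up part of the domain of holomorphy. We adapt the method of Zerner and of Bony and Schapira \cite{ZBS} for linear hyperbolic equations. The nonlinear terms are controlled by shrinking the ball of data.

We say that the solution {\em reaches} a set of complex points if it continues, in a single-valued way, to a neighborhood of each of them, holomorphically in the complexified data in some ball about the Weyl datum. The ball may depend on the point. On a compact set one ball suffices. Define
\be
m=(\im\psi)^2+|\im n|^2,\qquad \Theta=\re\psi+\kappa m,\qquad \kappa=R\,e^{C\re\psi},
\ee
and $\Omega_\vartheta=\{\re\psi>\psi_1,\ \Theta<\vartheta\}$. We claim that the solution reaches $\Omega_\pi$ for suitable $C$, $R$ and $\psi_1$.

On $\Omega_\pi$ one has $m<\pi/R$. We take $\psi_1>0$ small and $R$ large. Then $X_0$ is holomorphic near the closure of $\Omega_\pi$, and the first step covers the part of this closure with $\re\psi\le2\psi_1$.

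We now use the system \eq{e1}, \eq{ray}, \eq{e3}. Its principal symbol is triangular, with determinant
\be\label{sym}
\zeta_\psi^6\,(\zeta_\psi^2-Q),\qquad Q=e^fg^{ab}\zeta_a\zeta_b .
\ee
For $X_0$ the form $Q$ is real and positive at the real points of the closed slab. Hence, in a finite set of charts,
\be\label{hyp}
|\im\sqrt Q|\le c\left(|\im\zeta_x|+\sqrt m\,|\zeta_x|\right),\qquad \zeta_x=(\zeta_1,\zeta_2).
\ee
Indeed, this is trivial unless $|\im\zeta_x|\ll|\zeta_x|$. In that case $\re Q\ge|\zeta_x|^2/c$, and $|\im Q|$ is bounded by $|\zeta_x|$ times the right side.

The complex normal to a level surface of $\Theta$ is $\zeta=(\pa_{\rm Im}+i\pa_{\rm Re})\Theta$. Since $m$ vanishes to second order at real points,
\be
\im\zeta_\psi=1+C\kappa m,\qquad |\zeta_x|\le c\kappa\sqrt m,\qquad|\im\zeta_x|\le c\kappa m .
\ee
Thus $|\im\sqrt Q|\le c_1\kappa m$, with $c_1$ independent of $C$ and $R$. We choose $C>c_1$. Then \eq{sym} does not vanish, so the level surfaces are non-characteristic for $X_0$.

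Suppose that the solution reaches $\Omega_\vartheta$ with $\vartheta<\pi$, and take a boundary point with $\re\psi>\psi_1$. Choose linear coordinates $(v_0,v_1,v_2)$ centered there, such that $\Theta=\vartheta+\re v_0+O(|v|^2)$. Near this point, and near the zero jet of $X-X_0$, the system can be solved for $\pa_{v_0}^2(X-X_0)$. For small $\rho$ the compact disc
\be
v_0=-\rho^{3/2},\qquad |v_1|,|v_2|\le\rho
\ee
lies in $\Omega_\vartheta$. Rescale the coordinates by $\rho$ about its center, and put $X-X_0=\rho^2\bar X$. The right side of the equation for $\bar X$ is then holomorphic and bounded on a fixed polydisc, uniformly in $\rho$.

At fixed $\rho$, the Cauchy data of $\bar X$ on the disc tend to zero as the horizon data approach the Weyl datum. For a small enough ball, the Cauchy--Kovalevskaya theorem therefore gives a solution, holomorphic in the data, within a distance $c_2\rho$ of the center. Here $c_2$ is independent of $\rho$. For small $\rho$ one has $c_2\rho>\rho^{3/2}$, so this region contains the boundary point.

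Small balls meet $\Omega_\vartheta$ in connected sets. So these continuations agree with the old solution and, after shrinking their domains, with each other. By compactness of the boundary we can increase $\vartheta$. The property of being reached passes to increasing unions, and the claim follows.

Since $\pi-\psi\approx2e^{-s}$, the claim has the following consequence. There is $c_3>0$ such that, for every large $s_0$, the solution reaches the closed polydiscs
\be\label{rad}
s=s_0,\qquad|x-x_0|\le2\rho,\qquad \rho=c_3e^{-s_0/2},
\ee
about all real points $x_0$. This radius is much larger than the remaining conformal time $\pi-\psi$.

\subsection{Vicinity of the singularity}

On the polydisc \eq{rad} we use $(x-x_0)/\rho$ as the independent variable, keeping the components $g_{ab}$ unchanged. We put $t=s-s_0$ and $b=e^{-(s_0+2t)/3}$, and introduce the unknowns $W=(P,\tilde\Phi,\tilde\nu,\tilde g,Z)$ by
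\be\label{ren}
\begin{gathered}
P=(\Phi',\nu',\sigma),\qquad Z=b\,\pa_x(\Phi,\nu,g),\\
\Phi=s_0+t\Phi'+\tilde\Phi,\qquad \nu=-2s_0+t\nu'+\tilde\nu,\qquad g=\tilde g\,e^{2t\sigma}.
\end{gathered}
\ee
Every term in the expressions \eq{e1}--\eq{e3} for $P'$ contains $e^\nu$ and exactly two spatial derivatives. Also $e^\nu\rho^{-2}=c_3^{-2}b^3e^{t(\nu'+2)+\tilde\nu}$. Therefore
\be\label{sys}
\begin{aligned}
P'&=e^{t(\nu'+2)+\tilde\nu}\left[b^2L_1\,\pa_xZ+b\,L_2(Z,Z)\right],\\
(\tilde\Phi',\tilde\nu',\tilde g')&=\left(-t\Phi'',\ -t\nu'',\ g\,(d\exp)_{-2t\sigma}(-2t\sigma')\right),\\
Z'+\tfrac23Z&=b\,\pa_x(\Phi',\nu',2\tilde ge^{2t\sigma}\sigma).
\end{aligned}
\ee
The coefficients $L_1$ and $L_2$ are fixed polynomials in $g$ and $g^{-1}$. In the second line we substitute $P'$ from the first.

Let $W_*$ be the constant vector with $P=(1,-2,0)$, $Z=0$, and $(\tilde\Phi,\tilde\nu,\tilde g)$ equal to the values of $(U,f+\ln4,g)$ for $X_0$ at $(\psi,x)=(\pi,x_0)$. The right sides of \eq{sys} are affine in $\pa_xW$, and each contains a factor $b$. For $|W-W_*|<3\delta$ all other factors in their coefficients are $O\bigl((1+|t|)^ke^{k\delta|t|}\bigr)$, with a fixed $k$. We choose $\delta$ so small that $\tilde g$ is invertible and $k\delta<1/6$.

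Now put $z=1-e^{-t/2}$. The disc $|z|<1$ contains the whole range $0\le t<\infty$. In this disc $|\im t|<\pi$ and $\re t>-\ln4$, and
\be
b\,dt=2e^{-s_0/3}e^{-t/6}dz .
\ee
Integration of \eq{sys} thus gives the equation of Appendix A with $\eta=e^{-s_0/3}$, and with bounds independent of $s_0$ and $x_0$. The kernel is $1$, except for $Z$, where it is $[(1-z)/(1-z_1)]^{4/3}$. This is bounded because $|1-z|\le2|1-z_1|$ for $z_1$ on the segment $[0,z]$.

For $X_0$ the initial value of $W$ tends to $W_*$, together with its derivatives, as $s_0\to\infty$. We first fix a large $s_0$, and then shrink the ball of horizon data, so that Appendix A applies in finitely many polydiscs covering $S^2$. The resulting solution agrees with the previous one near $t=0$. By analyticity it obeys \eq{ren} and all the field equations for $0\le t<\infty$.

On $|x|\le1/2$ the $z$-derivatives of $P,\tilde\Phi,\tilde\nu,\tilde g$ are bounded. These fields therefore converge at the rate $e^{-t/2}$ to holomorphic limits, and \eq{ren} gives \eq{asy} for small $\delta$. For real data $\tilde g=ge^{-2t\sigma}$ is positive, has fixed determinant, and makes $\sigma$ symmetric. These properties pass to the limit. Finally, the limit of \eq{C} is $\nu'^2=4\alpha^2(1+\lambda^2)$. This proves Theorem 1.

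\section{Spacetime near the singularity}

\subsection{Kasner exponents and Kretschmann invariant}

The lapse of \eq{met} is ${\cal N}=\frac12e^{\nu-\Phi}$. The proper time left along a normal to the slices is $\tau\approx{\cal N}/[\alpha(2w+1)]$. By \eq{asy}, lengths along $T$ and along the two eigendirections of $\sigma_\infty$ behave as powers of $\tau$, with exponents
\be\label{kas}
p_T=-\frac1{2w+1},\qquad p_\pm=\frac{w+1\pm\lambda}{2w+1}.
\ee
They satisfy $\sum p_i=\sum p_i^2=1$. The Schwarzschild values occur exactly where $\lambda=0$.

The extrinsic curvature $k$ of the slices is given by ${\cal N}k={\rm diag}(\Phi',\ \nu'/2-\Phi'+\sigma)$. The electric and magnetic parts of the Weyl tensor are $E={\rm Ric}+k\,{\rm tr}\,k-k^2$ and $B={\rm curl}\,k$, where Ric refers to the slice. In ${\cal N}^2E$ and ${\cal N}^2B$ each angular derivative comes with a factor $e^{\nu/2}\sim e^{-\alpha ws}$. The other factors grow at most like $e^{c\delta s}$, so for small $\delta$ these terms tend to zero.

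Hence $\tau^2B\to0$, and the eigenvalues of $\tau^2E$ tend to $p_i(1-p_i)$. The Kretschmann invariant ${\cal K}=8(|E|^2-|B|^2)$ obeys
\be\label{kre}
\lim_{s\to\infty}\tau^4{\cal K}=-16\,p_Tp_+p_-=\frac{32(w+1)}{(2w+1)^3}\le\frac{64}{27},
\ee
uniformly on $S^2$. The axisymmetric value $64/27$ of \cite{FrSh} is thus an upper bound, attained only where $\lambda=0$.

Every future inextendible causal curve runs to $s=\infty$ in finite proper time, and ${\cal K}$ diverges along it. So there is no Cauchy horizon, and \eq{met} contains the maximal future development of its slices. Two choices of $u$ with the same $h$ therefore give the same spacetime.

The scale-invariant ratio of the cubic and quadratic Weyl invariants has the same limit as $(\det E)^2/({\rm tr}\,E^2)^3$, namely $-p_Tp_+p_-/8$. This is a strictly decreasing function of $\lambda$. Thus $\lambda$ is a geometric quantity, and $\max\lambda$ depends on $h$ alone.

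\subsection{Stretched singularity and duality}

The stretched singularity of \cite{FrSh} is a surface of large constant curvature. In the axisymmetric case its sections have a limiting shape. Where $\lambda>0$, the ratio of the two angular scales grows as $\tau^{-2\lambda/(2w+1)}$, so there is no limiting shape in comoving coordinates.

Near the Schwarzschild solution we can take $u=0$. Then $U=0$, and the potential itself is the time, as in \cite{Israel}. The reflection $\Phi\to-\Phi$ maps \eq{met} to another vacuum metric \cite{Buch}. We claim that {\em the reflected metric has a regular horizon at $\psi=\pi$ if and only if $\sigma_\infty=0$}. This is the invariant form of the duality.

If $\lambda>0$ somewhere, the exponents of the reflected metric there are $(1,\,w-1\pm\lambda)/(2w-1)$. Their product is nonzero, so its curvature diverges.

If $\sigma_\infty=0$, then $X$ converges by \eq{asy}, and \eq{e2}, \eq{e3} give $X'=O(q)$. So $X$ solves the integral equation of Section III A, now based at $\psi=\pi$, on a real interval. By the uniqueness in Appendix A it is analytic and even there. The limit of \eq{M} shows that $f$ is constant at $\psi=\pi$. Hence the reflected metric has a regular horizon, with metric $e^fg_\infty$.

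\section{Weak distortions}

\subsection{Duality to second order}

Let $\omega$ be the round metric, and let $\D_0$, $\Delta_0$ be its operators. We take $u=0$ and
\be\label{hchi}
h=\omega\exp(2\varepsilon\D_0\chi),
\ee
where $\chi$ is a finite sum of spherical harmonics with $l\ge2$. An axisymmetric $\chi$ gives the metric \eq{wd} with the profile $\frac12\varepsilon\sin^2\theta\,d^2\chi/d(\cos\theta)^2$.

{\bf Theorem 2.} {\em For the horizon \eq{hchi} one has $\sigma_\infty=O(\varepsilon^3)$. Up to an area-preserving diffeomorphism,}
\be\label{dual}
g_\infty=\omega\exp(-2\varepsilon\D_0\chi^*)+O(\varepsilon^3),\qquad \chi^*(n)=\chi(-n).
\ee

To prove this we write $g=\omega e^{2A}$, $A=\sum\varepsilon^kA_k$ and $f=\sum\varepsilon^kf_k$. By Theorem 1 the limits \eq{asy} may be computed term by term. Equations \eq{ray} and \eq{M} become
\begin{gather}
f_{,yy}-\frac{\Delta_0f}{q}=S\equiv\frac12f_{,y}^2-\frac{|\sigma|^2}{q^2}+\frac{\Delta e^f-\Delta_0f}{q},\label{f}\\
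2\dv\sigma=q\,df_{,y}+(2y-qf_{,y})\,df .\label{mom}
\end{gather}
At $y=-1$ one has $f=0$ and, by \eq{e2}, $f_{,y}=1-K$. On $S^2$ a trace-free symmetric tensor is determined by its divergence, and $2\dv\D_0\chi=d(\Delta_0+2)\chi$. So these equations determine the solution at every order.

For a harmonic $\chi$ of degree $l$ they give
\be\label{first}
f_1=\frac{(-1)^l}{2}(l-1)(l+2)\,q\,\frac{dP_l}{dy}\,\chi,\qquad
A_{1,y}=-\frac{(-1)^l}{2}\,q\,\frac{d^2P_l}{dy^2}\,\D_0\chi .
\ee
Integration gives $A_1(1)=(-1)^{l+1}\D_0\chi$, which is \eq{dual} at first order.

At second order we use the following fact. {\em An $O(3)$-equivariant quadratic map from finite sums of harmonics to functions on $S^2$ vanishes if it vanishes on axisymmetric functions.} Indeed, each channel $l_1\otimes l_2\to l$ carries one coefficient. Parity requires $l_1+l_2+l$ to be even, and then the Clebsch--Gordan coefficient $\langle l_10\,l_20|l0\rangle$ is nonzero. Axisymmetric solutions are used to fix couplings in this way in \cite{Comb,Buc}.

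For small axisymmetric distortions the solution is \eq{weyl} in other coordinates. The new coordinate $y$ is $\tanh\Phi$. The new angles are constant along the gradient of $\Phi$, that is, along $(1+qU_{,y})\pa_y-e^V\nabla U$. This change of coordinates is analytic on the closed slab. It preserves the area form and commutes with the axial $O(2)$, so it leaves the angles at $y=1$ unchanged. The new value of $f$ at $y=\pm1$ is $V\pm2U=0$. Hence, for axisymmetric $\chi$, one has $f(1)=0$, and \eq{dual} holds without remainder.

For general $\chi$ the source $S_2$ is polynomial in $y$. Near $y=1$ each multipole of $f_2$ is an analytic function vanishing at $y=1$, plus a multiple of a homogeneous solution $1+O(q\ln q)$. By the fact above $f_2(1)=0$, so this multiple is absent. Then \eq{mom} shows that the second-order shear is $O(q)$ and that $A_2$ is analytic at $y=1$.

Finally, write $A_2(1)=\D_0\chi_2+*\D_0\tilde\chi_2$, where $*$ is the rotation by $\pi/2$. The same fact gives $\chi_2=0$. The remaining term is a Lie derivative of $\omega$ along a divergence-free vector field, and is removed by its flow. This proves Theorem 2.

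\subsection{Octupole distortion}

Since $f_1$ and $f_2$ vanish at $y=1$, the source $S_3$ is analytic there. Thus $f_3(1)$ is finite and $qf_{3,y}\to0$. Equation \eq{mom} then gives
\be\label{xi0}
\sigma_\infty=\varepsilon^3\D_0\xi+O(\varepsilon^4),\qquad(\Delta_0+2)\xi=2f_3(1).
\ee
Let $\Pi_l$ be the projection on degree $l$, and let $\langle\,\cdot\,\rangle$ be the average over $S^2$. For an arbitrary octupole $\chi$ we find in Appendix B
\be\label{xi}
\xi=-\frac{23520}{143}\left[\langle\chi^2\rangle\chi-\frac{45}{16}\,\Pi_3\!\left(\chi\,\Pi_2\chi^2\right)\right].
\ee
For $\chi=a_3P_3(n_3)+b_3n_1n_2n_3$ one has $\Pi_2\chi^2=\frac4{21}(a_3^2P_2-a_3b_3n_1n_2)$, and \eq{xi} becomes
\be\label{xi2}
\xi=\frac{112}{143}\left[3a_3b_3^2\,P_3(n_3)+(45a_3^2-2b_3^2)\,b_3\,n_1n_2n_3\right].
\ee
As a special case take $\chi=n_1n_2n_3$. At the six points on the coordinate axes $\D_0\chi$ has eigenvalues $\pm1$. At these points
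\be
p_\pm=\frac23\pm\frac{224}{429}|\varepsilon|^3+O(\varepsilon^4),\qquad p_T=-\frac13+O(\varepsilon^6).
\ee

In fact, {\em every octupole without an axis of symmetry splits the exponents for all small $\varepsilon\ne0$}. To see this, suppose that $\xi=0$, and normalize $\langle\chi^2\rangle=\langle P_3^2\rangle$. Since $\langle\chi\xi\rangle=0$, the function $\Pi_2\chi^2$ has the same norm as $\Pi_2P_3^2$. In its principal axes it therefore equals $\frac2{21}\sum c_in_i^2$, with $\sum c_i=0$ and $\sum c_i^2=6$.

By the Wigner--Eckart theorem, $\xi=0$ means that $\chi$ is an eigenvector of the rotor Hamiltonian $\sum c_iL_i^2$, where $L_i$ are the angular momentum operators. The eigenvalue must be the same as for $P_3$, namely $-12$. For $l=3$ the rotor has the level $0$ on $n_1n_2n_3$. It has the levels $-3c_i\pm6\sqrt{5-c_i^2}$ on the plane spanned by $P_3(n_i)$ and $n_i(n_j^2-n_k^2)$.

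The value $-12$ requires $c_i=2$ or $c_i=-2/5$, and the two conditions on the $c_i$ allow this for at most one $i$. So $\chi$ lies in one such plane, and after a rotation \eq{xi2} applies. It gives $b_3=0$, so $\chi$ is axisymmetric.

\section{Generic distortions}

Analyticity carries the last result over to strongly distorted black holes. Let ${\cal O}\subset{\cal B}$ be the union of the balls of Theorem 1.

{\bf Theorem 3.} {\em (a) The data with $\lambda\equiv0$ form a closed nowhere dense subset of ${\cal O}$.

(b) For all other data in ${\cal O}$ the three exponents \eq{kas} are distinct on an open dense subset of $S^2$, and they are not constant.

(c) For an open dense set of Weyl data, the exponents split already at first order in a suitable non-axisymmetric perturbation.}

The scaling $u\to cu$, $0\le c\le1$, joins every Weyl datum to the Schwarzschild one. So ${\cal O}$ is connected. The field $\sigma_\infty$ is analytic on ${\cal O}$, and by \eq{xi2} it is not identically zero. This gives (a).

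The function $\lambda^2=|\sigma_\infty|^2/(2\alpha^2)$ is analytic on $S^2$. Unless it vanishes identically, its zeros are nowhere dense. It has at least one zero, since otherwise the eigendirections of $\sigma_\infty$ would define a line field on the sphere. This gives (b).

For (c), add $2b_3\D_0(n_1n_2n_3)$ to $\ln(\omega^{-1}h)$ in a Weyl datum. The derivative $\pa\sigma_\infty/\pa b_3$ at $b_3=0$ is analytic in the profile $u$, so it is enough to show that it does not vanish identically. Suppose that it does, and restrict to the Weyl data given by \eq{hchi} with $\varepsilon\chi=a_3P_3$. Then $\sigma_\infty$ is divisible by $b_3^2$.

Since $\max\lambda$ does not depend on the slicing, Theorem 2 shows that $\sigma_\infty$ is of third order in $(a_3,b_3)$. Hence $\max\lambda\le c\,b_3^2(|a_3|+|b_3|)$. On the other hand, \eq{xi2} evaluated at the pole gives
\be
\max\lambda\ge\frac{112}{143}\,|45a_3^2-2b_3^2|\,|b_3|-O(a_3^4+b_3^4).
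\ee
These bounds contradict each other when $a_3\to0$ with $b_3/a_3$ small, nonzero and fixed. This proves (c).

\section{Discussion}

We have followed static vacuum black holes without rotational symmetry from the horizon to the singularity. Near every solution of \cite{FrSh} the singularity remains spacelike and Kasner-like, and it depends analytically on the shape of the horizon. The Schwarzschild exponents and the value $64/27$ in \eq{kre} are lost for generic distortions. For weak distortions they persist, together with the duality, to second order.

The nonlinear solution also explains the logarithm of \cite{Buc}. It is the first term of the expansion of $\tau^{p_\pm}$ in the amplitude. For an octupole, the coefficient which gives the cubic Love number outside the black hole gives the leading splitting of the Kasner exponents inside it.

Our results require the non-axisymmetric part of the distortion to be small, and we have not estimated how small. We have not considered time-dependent or rotating perturbations. Two questions remain open: whether every analytic horizon metric leads to a Kasner-like singularity, and whether $\lambda\equiv0$ always implies axial symmetry.

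\appendix

\section{An integral equation}

We use a version of the abstract Cauchy--Kovalevskaya theorem, with a weighted norm of the type used in \cite{Caf}. For $x\in\mathbb C^2$ put $|x|=\max|x^a|$. Consider holomorphic functions on the domain $|z|<1$, $d\equiv2-|z|-|x|>0$, with the norm
\be
\|W\|=\sup|W|+\sup d^{1/2}|\pa_xW| .
\ee
The equation is
\be\label{int}
W(z,x)=W_0(z,x)+\eta\int_0^z\Gamma(z,z_1)\,G[W](z_1,x)\,dz_1,\qquad G[W]=G_0(z,W)+G^a(z,W)\,\pa_aW,
\ee
with the integral taken along the segment. We make three assumptions:
\begin{itemize}
\item $\Gamma(z,cz)$ is holomorphic in $z$ and bounded by $M$ for $0\le c\le1$;
\item $G_0$ and $G^a$ are holomorphic and bounded by $M$ for $|z|<1$, $|W-W_*|<3\delta$;
\item $\|W_0-W_*\|\le\delta$.
\end{itemize}
{\em Then for $\eta\le\eta_0(M,\delta)$ there is a unique solution with $\|W-W_*\|\le2\delta$, and it depends holomorphically on $W_0$.}

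Indeed, for $W$, $W_1$, $W_2$ in this ball,
\be
|G[W]|\le c\,d^{-1/2},\qquad |G[W_1]-G[W_2]|\le c\,d^{-1/2}\|W_1-W_2\|,
\ee
with $c=c(M,\delta)$. The Cauchy estimate on an $x$-polydisc of radius $d/2$ gives the same bounds for the $x$-derivatives, with $d^{-3/2}$ in place of $d^{-1/2}$. Along the segment
\be
\int d^{-1/2}|dz_1|\le2\sqrt2,\qquad\int d^{-3/2}|dz_1|\le2\,d(z,x)^{-1/2}.
\ee
So for small $\eta$ the right side of \eq{int} is a contraction of the ball. The iterates converge uniformly and are holomorphic in $W_0$. The same estimates give uniqueness among functions which are continuous in real $z\ge0$ and holomorphic in $x$.

\section{Third order for the octupole}

In this appendix all angular operators are those of $\omega$. Put $Y=-\frac{15}{2}\chi$. Then \eq{first} reads
\be
f_1=pY,\qquad A_1=a\,\D Y,\qquad p=4q-5q^2,\qquad a=\frac{q^2}{4}-\frac2{15}.
\ee
Let $Y_j=\Pi_jY^2$ for $j=0,2,4,6$, and let $J=j(j+1)$ and $N_j=\langle Y_j^2\rangle$. We need the identities
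\be
\begin{gathered}
|\nabla Y|^2=\sum\mu_jY_j,\qquad|\D Y|^2=\sum\beta_jY_j,\qquad(\D Y)\nabla Y=\sum\gamma_j\nabla Y_j,\\
(\nabla Y\otimes dY)^{\rm TF}=\sum\delta_j\D Y_j,\qquad Y\D Y=\sum(\tfrac12-\delta_j)\D Y_j,\\
\mu_j=12-\frac J2,\qquad\beta_j=\mu_j(\mu_j-1)-72,\qquad\gamma_j=9-\frac J4,\qquad\delta_j=\frac{12}{J-2}.
\end{gathered}
\ee
They follow, in order, from computing $\Delta Y^2$, Bochner's formula, computing $\nabla|\nabla Y|^2$, taking a divergence, and computing $\D Y^2$.

For $g=\omega e^{2A}$ one has, to quadratic order, $(\dv_g\sigma)_b=\nabla_a\sigma^a{}_b-\sigma\cdot\nabla_bA$. Along the path $\omega e^{2tA}$ the curvature obeys $dK/dt=\dv_g\dv_gA$. Integration gives
\be
K=1+\dv\left(\dv A-A\dv A-\tfrac14\nabla|A|^2\right)+O(A^3).
\ee
Put $f_2=\sum F_jY_j$ and $A_2=\sum_{j>0}B_j\D Y_j/(J-2)$. Omitting the index $j$, equations \eq{f} and \eq{mom} give
\be
\begin{aligned}
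qF_{,yy}+JF&=q\left(\tfrac12p_{,y}^2-\beta a_{,y}^2\right)-\tfrac12Jp^2+2J\gamma ap,\\
-B_{,y}&=\beta aa_{,y}+F_{,y}+2yF/q-\tfrac12pp_{,y}.
\end{aligned}
\ee
At $y=-1$ one has $F=B=0$ and $F_{,y}=\frac4{225}J(5\gamma-\beta/4)$. The solutions are
\be
\begin{aligned}
F_0&=4q^2-6q^3+\tfrac52q^4,\\
F_2&=2q-3q^2-\tfrac{33}4q^3+\tfrac{31}4q^4,& B_2&=\tfrac{11}2q^2-\tfrac92q^3+\tfrac7{16}q^4,\\
F_4&=\tfrac{20}3q-\tfrac{65}3q^2-3q^3+20q^4,& B_4&=\tfrac{25}2q^2-8q^3-\tfrac{105}{16}q^4,\\
F_6&=-\tfrac{112}{25}q+\tfrac{174}5q^2-69q^3+\tfrac{157}4q^4,\qquad& B_6&=-\tfrac{64}5q^2+36q^3-\tfrac{95}4q^4 .
\end{aligned}
\ee
They can be verified with $q\,\pa_y^2q^k=4k(k-1)q^{k-1}-2k(2k-1)q^k$.

The third-order source is
\be
S_3=f_{1,y}f_{2,y}-2A_{1,y}\cdot A_{2,y}
+\frac1q\dv\left[\nabla\Bigl(f_1f_2+\frac{f_1^3}6\Bigr)-2A_1\nabla\Bigl(f_2+\frac{f_1^2}2\Bigr)-2A_2\nabla f_1+|A_1|^2\nabla f_1\right].
\ee
Multiply \eq{f} by the homogeneous solution $pY$ and integrate. Since $p_{,y}(1)=-8$, we get
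\be
8\langle Yf_3(1)\rangle=\sum_jN_j\int_{-1}^1\Bigl\{pp_{,y}F_{,y}-J(\tfrac12-\delta)pa_{,y}B_{,y}
+\frac1q\left[-12p^2F-2p^4+J\gamma ap(2F+p^2)+J\delta p^2B-\mu\beta a^2p^2\right]\Bigr\}dy .
\ee
After the first two terms are integrated by parts, the integrand becomes
\be
I_j=F\Bigl(\frac{2J\gamma ap}{q}-p_{,y}^2\Bigr)
+JB\left[8q-25q^2+\tfrac{35}2q^3+10\delta q^2(1-q)\right]
+\frac{p^2}q\left(J\gamma ap-2p^2-\mu\beta a^2\right).
\ee
The table lists the coefficients of the polynomials $I_j$. Its last row is $\frac{45045}{2}\int_{-1}^1q^kdy$, and its last column is $\frac{45045}{2}\int_{-1}^1I_jdy$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc|c}
j&q&q^2&q^3&q^4&q^5&q^6&q^7&\\ \hline
0&-\frac{1024}5&256&1856&-4704&2560&1600&-1375&-420864\\
2&-224&840&-476&-637&\frac{999}2&\frac{1885}4&-\frac{7375}{16}&934080\\
4&-\frac{14336}{15}&\frac{51520}9&-\frac{89600}9&4158&\frac{10175}3&-\frac{17725}{12}&-\frac{7625}8&\frac{35840}3\\
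6&\frac{3968}{125}&-\frac{20256}{25}&\frac{176992}{25}&-\frac{120428}5&\frac{191664}5&-28934&8390&\frac{3015168}{25}\\ \hline
&30030&24024&20592&18304&16640&15360&14336&
\end{array}
\]

For $Y=P_3$ the ratios $N_j/N_0$ are $(1,\frac{16}{45},\frac{36}{121},\frac{10000}{14157})$. The weighted sum of the last column is then zero. The Weyl solution requires this, so it checks the calculation. For $Y=n_1n_2n_3$ the ratios are $(1,0,\frac{84}{121},\frac{800}{1573})$. The sum is $-351232$, so that $\langle Yf_3(1)\rangle=-\frac{12544}{6435}N_0$.

These two values determine $f_3(1)$. It is a cubic $O(3)$-covariant of $Y$, so it contains only odd $l$. The symmetric cube of $l=3$ contains each of $l=1,5,7,9$ once. The corresponding covariants $\Pi_lY^3$ are nonzero for $Y=P_3$, where $f_3(1)=0$, so they are absent. The degree $l=3$ occurs twice, with the covariants $\langle Y^2\rangle Y$ and $\Pi_3(YY_2)$. Their averages against $Y$ are $N_0$ and $N_2$. Therefore
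\be
f_3(1)=-\frac{12544}{6435}\left[\langle Y^2\rangle Y-\frac{45}{16}\Pi_3(YY_2)\right].
\ee
With $\xi=-f_3(1)/5$ and $Y=-\frac{15}2\chi$ this is \eq{xi}.

We finally compare with \cite{Buc}, where the Regge--Wheeler gauge is used. The unit complex tide of that paper corresponds to $\chi=-\frac1{15}\sin\theta\,(5\cos^2\theta-1)e^{i\phi}$. For it \eq{xi} gives
\be
\xi=\frac{2c}{15}\sin^3\theta\,e^{3i\phi},\qquad c=\frac{448}{1287}.
\ee
In that gauge the shear of the surfaces $\Phi=const$ is $-q\,\D\,\delta\Phi$ at linear order in $\delta\Phi$. So our result requires a pole $\delta\Phi\approx-\xi/q$ at the singularity. This is exactly the pole of the third-order potential in \cite{Buc}, where $c$ is the coefficient of the logarithm.

\end{document}
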